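\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\nxt}{\operatorname{next}}

\begin{document}

\title{How long it takes to agree over finite and infinite state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long a rational dialogue among $n$ agents with partitional information can last. If there are $m$ states, learning stops within $(n-1)(m-1)$ stages, whatever the network and the message function. This bound is attained for all $n$ and $m$. If the state space is infinite, the possible lengths are exactly the ordinals whose cardinality does not exceed that of the state space. These results give the optimal form of the bound of \citet{crescenzi}. Under the sure thing principle, the worst-case length on a tree of diameter $D$ is exactly $D(m-1)$. On other connected symmetric networks it can be larger by a factor approaching $3/2$, but never by a factor above $2$. We also characterize the non-stationary protocols that ensure consensus.

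\bigskip
JEL CLASSIFICATION: C70, D82, D83, D85
\end{abstract}

\section{Introduction}

The subject of this paper is the duration of disagreement. Finitely many agents hold private information about the state of the world. Each of them repeatedly sends some of the others a message that depends on what she knows, and each learns from the messages she receives. How many stages can pass before there is nothing left to learn? And how does the answer depend on who talks to whom?

Whether such a dialogue ends in agreement is now well understood. Suppose that messages obey the sure thing principle. Working with an arbitrary state space $X$ and transfinite dialogues, \citet{crescenzi} proves that $n$ agents reach a consensus if they are connected by two-way links, and that the length $\alpha^*$ of their dialogue satisfies $|\alpha^*|\leq n|X|$. \citet{sugiura} replaces the condition on the network by a necessary and sufficient one. Neither paper determines how long a dialogue can actually be.

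We make three contributions. First, we find all possible lengths (Theorem \ref{thm:main}). They are the integers from $0$ to $(n-1)(|X|-1)$ when $X$ is finite, and the ordinals below the successor cardinal $|X|^+$ when $X$ is infinite. The upper bounds need no assumption on the network or on the message function. Yet every one of these lengths occurs under the assumptions of \citet{crescenzi}, and with only two messages. The finite bound comes from linear algebra: whenever somebody learns, the space of bets that the agents can settle among themselves gains a dimension.

Second, we study the worst case on a given symmetric network of diameter $D$. It lies between $D(|X|-1)$ and $2D(|X|-1)$, and the lower value is exact on trees, complete graphs and even cycles (Theorem \ref{thm:network}). This suggests that the lower value is always exact. We disprove that for every $D\geq 3$ (Theorem \ref{thm:diameter}). The best constant in a bound of the form $cD(|X|-1)$ therefore lies between $3/2$ and $2$. We do not determine it.

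Finally, we let the network change from stage to stage. A protocol of this kind ensures consensus if and only if the graph of the links that are never abandoned does (Theorem \ref{thm:protocol}).

Section \ref{sec:example} works through a dialogue of maximal length. Section \ref{sec:model} sets out the model, and Section \ref{sec:results} contains the results with their proofs. Earlier work and the role of the assumptions are taken up in Section \ref{sec:discussion}.

\section{Example}\label{sec:example}

Ada, Ben and Cleo sit in a row. Ben exchanges messages with the other two, who do not hear each other. The states are $0,1,2,3$. A person who knows that the state lies in $S$ announces the parity of the smallest element of $S$, that is, $0$ for even and $1$ for odd. Initially Ada has the partition $\{\{0\},\{1,2\},\{3\}\}$, which we abbreviate as $0|12|3$. Cleo has the partition $01|23$, and Ben knows nothing.

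Table \ref{tab:example} shows what happens. Ada's first message singles out state $0$. Ben passes this on to Cleo, who can then single out state $1$. That news travels back to Ada, who can then tell $2$ from $3$, and her discovery needs two more stages to reach Cleo.

\begin{table}[h]
\centering
\begin{tabular}{c|cc|cc|cc}
Stage & \multicolumn{2}{c|}{Ada} & \multicolumn{2}{c|}{Ben} & \multicolumn{2}{c}{Cleo}\\ \hline
0 & $0|12|3$ & 0111 & $0123$ & 0000 & $01|23$ & 0000\\
1 & $0|12|3$ & 0111 & $0|123$ & 0111 & $01|23$ & 0000\\
2 & $0|12|3$ & 0111 & $0|123$ & 0111 & $0|1|23$ & 0100\\
3 & $0|12|3$ & 0111 & $0|1|23$ & 0100 & $0|1|23$ & 0100\\
4 & $0|1|2|3$ & 0101 & $0|1|23$ & 0100 & $0|1|23$ & 0100\\
5 & $0|1|2|3$ & 0101 & $0|1|2|3$ & 0101 & $0|1|23$ & 0100\\
6 & $0|1|2|3$ & 0101 & $0|1|2|3$ & 0101 & $0|1|2|3$ & 0101
\end{tabular}
\caption{Each person's partition, followed by the messages sent at states $0,1,2,3$.}
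\label{tab:example}
\end{table}

At state $3$, Ada and Cleo disagree until stage $6$. No dialogue with three agents and four states is longer. To see the idea, note that every stage makes a new bet possible. From stage $1$ on, Ada and Ben can bet on the event $\{0\}$, since both will know who has won. From stage $2$ on, so can Ben and Cleo. The next four stages add bets on $\{1\}$ and $\{2\}$ for both pairs. Together with constant transfers, these six bets span all state-contingent transfers that sum to zero, so there is no room for a seventh.

\section{Model}\label{sec:model}

\subsection{Setup}

We use the framework of \citet{crescenzi}. There is a set $I=\{1,\dots,n\}$ of agents, with $n\geq2$, and a non-empty set $X$ of states. A \emph{message function} $f$, shared by all agents, assigns a message to every non-empty subset of $X$. A \emph{graph} is a set $G$ of ordered pairs of distinct agents, where the link $(j,i)\in G$ means that $j$ speaks to $i$. The graph is \emph{symmetric} if all links run both ways. In a connected symmetric graph, $d(v,w)$ denotes the distance between two agents, and the diameter is the largest distance.

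For a partition $P$ of $X$, let $P(x)$ be the block that contains $x$. We write $\vee$ for the coarsest common refinement and $\wedge$ for the finest common coarsening. A function on $X$ is \emph{$P$-measurable} if it is constant on each block of $P$.

\subsection{Messages, communication and length}

\paragraph{Messages.} An agent with partition $P$ sends the message $f_P(x):=f(P(x))$ at state $x$. We denote by $W(P)$ the partition of $X$ into the level sets of $f_P$. The following property is assumed only where we say so.

\begin{definition}
The function $f$ satisfies the \emph{sure thing principle} (STP) if $f(S)=a$ whenever $S$ can be partitioned into sets on each of which $f$ takes the value $a$.
\end{definition}

We shall use the agreement theorem of \citet{cave} and \citet{bacharach} in the following form.

\begin{lemma}\label{lem:agree}
Assume the STP. If $f_P$ is $P'$-measurable and $f_{P'}$ is $P$-measurable, then $f_P=f_{P'}$.
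\end{lemma}
\begin{proof}
A non-empty set $S=\{x: f_P(x)=a,\ f_{P'}(x)=b\}$ is a union of blocks of $P$ and also a union of blocks of $P'$. Hence $a=f(S)=b$.
\end{proof}

\paragraph{Communication.} A \emph{protocol} specifies a graph $G^\alpha$ for each ordinal $\alpha$. Given initial partitions $\bP^0=(P_1^0,\dots,P_n^0)$, the \emph{dialogue} is defined by
\[
P_i^{\alpha+1}=P_i^\alpha\vee\bigvee_{(j,i)\in G^\alpha}W(P_j^\alpha),
\qquad
P_i^\lambda=\bigvee_{\alpha<\lambda}P_i^\alpha\quad\text{for limit }\lambda .
\]
We call $f_i^\alpha:=f_{P_i^\alpha}$ the \emph{announcement} of $i$ at stage $\alpha$. There is a \emph{consensus} at stage $\alpha$ if $f_1^\alpha=\dots=f_n^\alpha$. A consensus teaches nobody anything, so the dialogue is constant from then on. Except when we speak of protocols, the same graph $G$ is used at all stages.

\paragraph{Length.} We call $\alpha$ a \emph{learning stage} if $\bP^{\alpha+1}\neq\bP^\alpha$. On a fixed graph, the \emph{length} $\alpha^*$ of a dialogue is the first ordinal that is not a learning stage. The dialogue is constant from $\alpha^*$ on.

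A graph or a protocol \emph{ensures consensus} if every dialogue on it reaches a consensus, for every state space and every message function satisfying the STP. On such a graph, and under the STP, $\alpha^*$ is the first stage at which there is a consensus. Lemma \ref{lem:agree} shows that two agents who speak to each other agree at stage $\alpha^*$. Thus connected symmetric graphs ensure consensus, as proved by \citet{crescenzi}.

\section{Results}\label{sec:results}

We begin with the set of all possible lengths. We then fix the network, and lastly we let it vary over time.

\subsection{Learning and bets}

\begin{proposition}\label{prop:upper}
Take any message function and any protocol. The number of learning stages is at most $(n-1)(|X|-1)$ if $X$ is finite, and at most $|X|$ if $X$ is infinite.
\end{proposition}
\begin{proof}
Let $|X|=m$ be finite, and consider the vector space
\[
V^\alpha:=\Big\{(h_1,\dots,h_n)\in(\mathbb{R}^X)^n:\ \sum_i h_i=0\text{ and each $h_i$ is $P_i^\alpha$-measurable}\Big\}.
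\]
It increases with $\alpha$. It contains all profiles of constants that sum to zero, and each of its elements is determined by $h_1,\dots,h_{n-1}$. Hence
\[
n-1\leq\dim V^\alpha\leq(n-1)m .
\]
Let $\alpha$ be a learning stage. Then there are a link $(j,i)\in G^\alpha$ and a block $E$ of $W(P_j^\alpha)$ whose indicator $\mathbf 1_E$ is not $P_i^\alpha$-measurable. This indicator is measurable with respect to both $P_i^{\alpha+1}$ and $P_j^{\alpha+1}$. The profile with $h_i=\mathbf 1_E$, $h_j=-\mathbf 1_E$ and all other components zero thus belongs to $V^{\alpha+1}\setminus V^\alpha$. The dimension rises at every learning stage, so there are at most $(n-1)(m-1)$ of them.

If $X$ is infinite, assign to each learning stage $\alpha$ a triple $(i,x,y)$ such that $x$ and $y$ are separated by $P_i^{\alpha+1}$ but not by $P_i^\alpha$. This assignment is injective, and $|I\times X\times X|=|X|$.
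\end{proof}

An element of $V^\alpha$ is a bet in which every agent knows her own gain. Counting bets does better than counting blocks. If $X=\{1,\dots,k\}^n$ and each agent observes one coordinate, the partitions leave room for $n(|X|-k)$ splits in total, and for large $k$ this is close to $n|X|$. The proposition shows that so many splits cannot occur one at a time.

\subsection{The possible lengths of a dialogue}

We now generalize the example. Every ordinal can be written uniquely as $\lambda+k$, with $\lambda$ zero or a limit and $k$ finite. Its \emph{parity} $\pi(\lambda+k)\in\{0,1\}$ is that of $k$.

\begin{definition}
A \emph{ladder} of height $\theta$ consists of a set $X$, a rank function $\rho$ from $X$ onto the ordinals $\leq\theta$, and partitions $Q_0,Q_1$ of $X$ such that, whenever $\pi(\rho(x))=e$:
\begin{enumerate}
\item[(L1)] $\rho(y)\leq\rho(x)$ for all $y\in Q_e(x)$;
\item[(L2)] for every $\gamma<\rho(x)$ there is $y\in Q_e(x)$ with $\gamma\leq\rho(y)<\rho(x)$.
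\end{enumerate}
\end{definition}

We need two instances. For finite $\theta$, the \emph{short ladder} has $X=\{0,\dots,\theta\}$ and $\rho(x)=x$. The blocks of $Q_e$ are the pairs $\{k-1,k\}\subseteq X$ with $\pi(k)=e$ and the remaining singletons.

For arbitrary $\theta$, the \emph{product ladder} has
\[
X=\{(b_0,b_1): b_0,b_1\leq\theta+1,\ \pi(b_0)=0,\ \pi(b_1)=1\},\qquad \rho(b_0,b_1)=\min\{b_0,b_1\},
\]
and $Q_e$ reveals the coordinate $b_e$. If the rank has parity $e$, it equals $b_e$, which gives (L1). For (L2), replace $b_{1-e}$ by whichever of $\gamma$ and $\gamma+1$ has parity $1-e$.

In a \emph{ladder dialogue}, two distinct agents $u_0$ and $u_1$ start with $Q_0$ and $Q_1$, all other agents start with $\{X\}$, and
\[
f(S):=\pi(\min\rho(S)).
\]
This function satisfies the STP, because the least rank in a union is the least rank in one of its parts. Put $T_\gamma:=\{x:\rho(x)\geq\gamma\}$.

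\begin{lemma}\label{lem:ladder}
In a ladder dialogue under any protocol, the following hold.
\begin{enumerate}
\item[a)] Agent $u_e$ always sends $1-e$ at states whose rank has parity $1-e$.
\item[b)] Suppose that all announcements made to agent $w$ at stages before $\alpha$ are constant on $T_\gamma$. If $w\notin\{u_0,u_1\}$, then $f_w^\alpha$ is constant on $T_\gamma$. If $w=u_e$, then $f_w^\alpha=1-e$ on $T_{\gamma+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each block of $u_e$ lies in a block of $Q_e$. By (L1), she sends $e$ on it only if all its states have one and the same rank, of parity $e$. This proves a). Under the hypothesis of b),
\begin{equation}\label{eq:tail}
P_w^\alpha(x)\supseteq P_w^0(x)\cap T_\gamma\qquad\text{for all }x\in T_\gamma .
\end{equation}
If $w\notin\{u_0,u_1\}$, it follows that $T_\gamma$ lies in one block. Let $w=u_e$, and let $x\in T_{\gamma+1}$ have a rank of parity $e$. By (L2) and \eqref{eq:tail}, the block of $x$ contains a state of lower rank, so the message at $x$ is $1-e$. The other states of $T_{\gamma+1}$ are covered by a).
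\end{proof}

\begin{proposition}\label{prop:lower}
Consider a ladder dialogue of height $\theta$.
\begin{enumerate}
\item[a)] Under any protocol, all announcements at a stage $\alpha<\theta$ are constant on $T_{\alpha+1}$, and those of $u_0$ and $u_1$ differ there.
\item[b)] On the complete graph, $\alpha^*=\theta$.
\item[c)] On a connected symmetric graph with $d(u_0,u_1)=D$, and for finite $\theta$, we have $\alpha^*\geq\theta D$.
\end{enumerate}
\end{proposition}
\begin{proof}
a) By induction, all announcements before stage $\alpha$ are constant on $T_\alpha$. Apply Lemma \ref{lem:ladder} with $\gamma=\alpha$.

b) Part a) gives $\alpha^*\geq\theta$. We show by induction on $\alpha\leq\theta$ that $T_\alpha$ is a union of blocks of every $P_w^\alpha$. This is clear for $\alpha=0$, and it passes to limits by intersection. Suppose it holds for some $\alpha<\theta$, and let $e=\pi(\alpha)$. At a state of rank $\alpha$, the block of $u_e$ lies in $T_\alpha$, so she sends $e$. On $T_{\alpha+1}$ she sends $1-e$, by the proof of a). Hence
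\[
T_{\alpha+1}=T_\alpha\cap\{x:f_{u_e}^\alpha(x)=1-e\}
\]
is a union of blocks of every $P_w^{\alpha+1}$. At stage $\theta$ everybody therefore knows the rank and announces its parity, which is a consensus.

c) We may assume $\theta\geq1$. We claim that, for $0\leq k<\theta$,
\begin{equation}\label{eq:front}
t<kD+d(u_{\pi(k)},w)\quad\Longrightarrow\quad f_w^t\text{ is constant on }T_k .
\end{equation}
We argue by induction on $t$. If $v$ is a neighbor of $w$ and $s<t$, then $s<kD+d(u_{\pi(k)},v)$. So all announcements made to $w$ before $t$ are constant on $T_k$. If $w\neq u_{\pi(k)}$, the claim now follows from Lemma \ref{lem:ladder}, where both parts are used when $w=u_{1-\pi(k)}$. If $w=u_{\pi(k)}$, then $k\geq1$ and $t<(k-1)D+d(u_{\pi(k-1)},w)$. The case just treated shows that $f_w^t$ is constant on $T_{k-1}\supseteq T_k$.

Let $e=\pi(\theta)$ and $t<\theta D$. By \eqref{eq:front}, $f_{u_e}^t$ is constant on $T_{\theta-1}$, and its value is $1-e$ by Lemma \ref{lem:ladder}a). The same lemma shows that $u_{1-e}$ sends $e$ on $T_\theta$. Hence there is no consensus at stage $t$.
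\end{proof}

Our main result follows from the two propositions.

\begin{theorem}\label{thm:main}
Fix $n\geq2$ and a non-empty set $X$, and let
\[
\Lambda:=\begin{cases}\{0,1,\dots,(n-1)(|X|-1)\}&\text{if $X$ is finite},\\ \{\alpha:\alpha<|X|^+\}&\text{if $X$ is infinite}.\end{cases}
\]
\begin{enumerate}
\item[a)] For every graph, every message function and all initial partitions, $\alpha^*\in\Lambda$. In particular, if the graph ensures consensus and the STP holds, a consensus is reached at a stage in $\Lambda$.
\item[b)] Every element of $\Lambda$ is the length of a dialogue over $X$ on a connected symmetric graph with $n$ agents, for a message function that takes at most two values and satisfies the STP.
\end{enumerate}
\end{theorem}
\begin{proof}
Part a) follows from Proposition \ref{prop:upper}, since the learning stages are the ordinals below $\alpha^*$.

For b), first let $|X|=m$ be finite. Use the short ladder of height $m-1$ and put $u_0$ and $u_1$ at the ends of a path with $n$ agents. By part a) and Proposition \ref{prop:lower}c), the length is $(n-1)(m-1)$. Taking the later profiles of this dialogue as initial profiles yields all smaller lengths.

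Now let $X$ be infinite and $\theta<|X|^+$. The product ladder of height $\theta$ has at most $|X|$ states. Pulling back its ranks and partitions along a surjection from $X$ gives a ladder on $X$ of the same height. On the complete graph, the length is $\theta$ by Proposition \ref{prop:lower}b).
\end{proof}

No choice of network avoids long dialogues on an infinite state space. By Proposition \ref{prop:lower}a), the lengths are unbounded in $|X|^+$ on every graph that ensures consensus. On a finite state space the network matters a great deal, as we show next.

\subsection{Dialogues on a given network}

For a connected symmetric graph $G$, let $L(G,m)$ be the greatest length of a dialogue on $G$ with $m$ states and a message function satisfying the STP. A \emph{clique} is a non-empty set $C$ of agents who are pairwise linked. Let $q(C)$ be the largest distance from an agent to $C$. Let $\varepsilon(C)$ be $0$ if $|C|=1$ and $1$ otherwise, and define
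\[
\sigma(G):=\min\{2q(C)+\varepsilon(C): C\text{ is a clique}\}.
\]

\begin{theorem}\label{thm:network}
If $G$ is connected and symmetric with diameter $D$, then
\[
D(m-1)\leq L(G,m)\leq\sigma(G)(m-1)\leq 2D(m-1).
\]
Moreover, $L(G,m)=D(m-1)$ if $G$ is a tree, a complete graph or a cycle of even length.
\end{theorem}
\begin{proof}
The first inequality is Proposition \ref{prop:lower}c) for the short ladder. The last follows by taking a single agent as the clique. For the middle one, fix a clique $C$, write $q=q(C)$ and $\varepsilon=\varepsilon(C)$, and let $M^t:=\bigwedge_{c\in C}P_c^t$.

Suppose that $M^t=M$ for $a\leq t\leq b$. Then
\begin{equation}\label{eq:clique}
f_c^t=f_M\qquad\text{for }c\in C\text{ and }a\leq t\leq b-\varepsilon .
\end{equation}
This is immediate if $|C|=1$. Otherwise, all other members of $C$ hear $f_c^t$, so it is measurable with respect to $M^{t+1}=M$. Each block of $M$ is then a union of blocks of $P_c^t$ with a common message, and the STP gives \eqref{eq:clique}.

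Next, suppose that an agent $v$ announces $f_M$ at stages $t-1$ and $t+1$, and let $w$ be a neighbor of $v$. Then $f_v^{t+1}=f_M$ is $P_w^t$-measurable and $f_w^t$ is $P_v^{t+1}$-measurable, so $f_w^t=f_M$ by Lemma \ref{lem:agree}. By induction, an agent at distance $k$ from $C$ announces $f_M$ whenever $a+k\leq t\leq b-\varepsilon-k$. Hence
\begin{equation}\label{eq:window}
\text{there is a consensus at every stage $t$ with }a+q\leq t\leq b-\varepsilon-q .
\end{equation}
If $M=\{X\}$, then $f_M$ is constant and the announcement at stage $t-1$ is not needed. In that case $a+q$ can be replaced by $a$ in \eqref{eq:window}.

Let $0=a_0<a_1<\dots<a_p$ be the stages at which $M^t$ takes a new value. There is no consensus before $a_p$, so \eqref{eq:window} gives $a_{j+1}-a_j\leq2q+\varepsilon$ for $j<p$. The last value is kept forever, so \eqref{eq:window} also gives $\alpha^*\leq a_p+q$. If $M^0\neq\{X\}$, then $p\leq m-2$ and
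\[
\alpha^*\leq(m-2)(2q+\varepsilon)+q\leq(m-1)(2q+\varepsilon).
\]
If $M^0=\{X\}$, we use the improved form of \eqref{eq:window}. Either $p=0$ and $\alpha^*=0$, or $1\leq p\leq m-1$ and $a_1\leq q+\varepsilon$. In the latter case,
\[
\alpha^*\leq(q+\varepsilon)+(m-2)(2q+\varepsilon)+q=(m-1)(2q+\varepsilon).
\]

In a tree, take the central agent as $C$ if $D$ is even and the central pair if $D$ is odd. In a complete graph, take $C=I$. In each case $2q+\varepsilon=D$. Finally, consider a cycle with $2D$ agents. By \eqref{eq:clique}, two neighbors can disagree at stage $t$ only if the meet of their partitions changes from $t$ to $t+1$, and this happens at most $m-1$ times. At each stage without consensus, at least two of the $2D$ neighboring pairs disagree. Thus $2\alpha^*\leq2D(m-1)$.
\end{proof}

On a star with at least three agents, for instance, the worst case is $2(m-1)$ however large the population.

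\subsection{Dialogues that exceed the diameter formula}

In the ladder dialogues, each state but one pays for one crossing of the network. We now show that a state can pay for almost one and a half crossings. An announcement will have to make a detour before it is useful to the next agent in line. The detours require auxiliary states, but what is learned about these stays within one part of the network, so that they can be used again elsewhere.

\begin{theorem}\label{thm:diameter}
Let $D\geq3$ and $\Delta:=\lceil3D/2\rceil-1$. For all integers $R,K\geq2$ there is a connected symmetric graph $G$ of diameter $D$ such that, with $m=(R+1)K+1$,
\[
L(G,m)\geq R\big((K-1)\Delta+D\big).
\]
Hence the supremum of $L(G,m)/(m-1)$ over all $m\geq 2$ and all such graphs is at least $\Delta$, which exceeds $D$.
\end{theorem}
\begin{proof}
The last assertion follows from the first by letting $R=K$ grow. We describe the network and the information, then define a schedule of announcements, and finally check that the dialogue follows it.

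\medskip\noindent\emph{Step 1: the network.} The agents are the words of length $D$ whose letters are pairs $(r,k)$ with $1\leq r\leq R$ and $1\leq k\leq K$. Two words are linked if they differ in exactly one position. The distance between two words is the number of positions in which they differ, so the diameter is $D$. Let $u_{r,k}$ be the word whose letters all equal $(r,k)$.

Put $h:=\lfloor D/2\rfloor+2\leq D$. Let $U_r$ be the set of words that, for some $k<K$, have at least $h$ letters in $\{(r,k),(r,k+1)\}$. It contains every $u_{r,k}$. Let $B_r$ be the set of words outside $U_r$ that have a neighbor in $U_r$, and call $U_r\cup B_r$ \emph{district} $r$. A member of district $r$ has at least $h-1>D/2$ letters with first coordinate $r$. So the districts are disjoint, and each $B_r$ is non-empty because $G$ is connected and $R\geq2$. We need two facts.
\begin{enumerate}
\item[(G1)] If $v\in B_r$ and $k<K$, then $d(u_{r,k},v)+d(v,u_{r,k+1})\geq2D-(h-1)=\Delta$.
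\item[(G2)] If $l\geq k+2$ and $d(w,u_{r,l})\leq1$, some shortest path from $u_{r,k}$ to $w$ meets $B_r$.
\end{enumerate}
The first holds because $v$ has at most $h-1$ letters in $\{(r,k),(r,k+1)\}$. For the second, begin the path by changing $\lfloor D/2\rfloor$ of the positions in which $w$ has the letter $(r,l)$. The resulting word uses only the non-consecutive letters $(r,k)$ and $(r,l)$, each fewer than $h$ times. The path has thus left $U_r$, which it can do only through $B_r$.

\medskip\noindent\emph{Step 2: the information.} The $m$ states are $o$, $o'$, the auxiliary states $z_1,\dots,z_{K-1}$, and one state $x_{r,k}$ for each letter. Give $x_{r,k}$ the rank $2k-1$ and $z_k$ the rank $2k$. Let
\[
X_r:=\{x_{r,1},\dots,x_{r,K}\},\qquad Y_r:=X_r\cup\{z_1,\dots,z_{K-1}\}.
\]
Thus $Y_r$ has one state of each rank from $1$ to $N:=2K-1$. Set $f(S)=r$ if $S\subseteq Y_r$ and the least rank in $S$ is odd. At most one $r$ qualifies, and if none does, set $f(S)=0$. A union of sets with value $r\geq1$ has value $r$. In any partition of a set with value $r\geq1$, the part containing its lowest state has value $r$. Hence the STP holds.

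The initial blocks that do not contain $o$ are listed below. For each agent, all remaining states form one block with $o$.
\begin{itemize}
\item Agent $u_{1,1}$ has the block $Y_1$. For $r\geq2$, agent $u_{r,1}$ has the block $Y_r\cup\{x_{r-1,K}\}$.
\item For $k\geq2$, agent $u_{r,k}$ has the block $S_{r,k}\cup\{o'\}$, where $S_{r,k}$ consists of the states in $Y_r$ of rank at least $2k-1$.
\item Each agent in $B_r$ has the blocks $\{z_k,x_{r,k+1}\}$ for $1\leq k<K$.
\item All other agents have the partition $\{X\}$.
\end{itemize}

\medskip\noindent\emph{Step 3: the schedule.} The \emph{levels} are the pairs $(r,j)$ with $1\leq r\leq R$ and $1\leq j\leq N$, ordered lexicographically and preceded by a level $0$. Let
\[
E_{r,j}:=\{y\in Y_r:\min\{\operatorname{rank}(y),j\}\text{ is odd}\}.
\]
Let $\varphi_{(r,j)}$ be the function equal to $s$ on $X_s$ for each $s<r$, to $r$ on $E_{r,j}$, and to $0$ elsewhere. Let $\varphi_0:=0$. Distinct levels give distinct functions. Call $(r,j)$ \emph{local} if $j$ is odd and $j<N$. If $(r,j)$ is not local, then $E_{r,j}$ consists of the states in $X_r$ of rank at most $j$.

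We say that the agents in $B_r$ \emph{skip} the local levels $(r,j)$, and that $u_{r,k}$ skips the level just before $(r,2k-1)$. Nothing else is skipped, so nobody skips two consecutive levels. Let $\nxt_w(\mu)$ be the successor $\mu^+$ of $\mu$ if $w$ skips $\mu$, and $\mu$ otherwise. Define the level \emph{held} by $w$ at stage $t$ by
\[
\ell_w^0:=\nxt_w(0),\qquad \ell_w^{t+1}:=\nxt_w\big(\max\{\ell_v^t:d(v,w)\leq1\}\big).
\]
It is non-decreasing in $t$. Let $\tau_\mu(w)$ be the first $t$ with $\ell_w^t\geq\mu$. We have $\ell_w^t>\mu$ exactly when either $w$ skips $\mu$ and $\ell_w^t\geq\mu$, or $t\geq1$ and $\ell_v^{t-1}>\mu$ for some $v$ with $d(v,w)\leq1$. Therefore
\[
\tau_{\mu^+}(w)=\min\{\tau_\mu(v)+d(v,w): v\text{ skips }\mu\}.
\]
All these times are finite, since every level but the last is skipped by somebody. Writing $t_{r,k}:=\tau_{(r,2k-1)}(u_{r,k})$, we obtain
\begin{align*}
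\tau_{(r,2k-1)}(w)&=t_{r,k}+d(u_{r,k},w),\\
\tau_{(r,2k)}(w)&=t_{r,k}+\min_{v\in B_r}\big(d(u_{r,k},v)+d(v,w)\big)\qquad(k<K).
\end{align*}
Consequently $t_{1,1}=0$ and $t_{r+1,1}=t_{r,K}+D$, while $t_{r,k+1}\geq t_{r,k}+\Delta$ by (G1). Agent $u_{1,1}$ thus first holds the last level at stage
\begin{equation}\label{eq:last}
t_{R,K}+D\geq R\big((K-1)\Delta+D\big).
\end{equation}
The formulas also show that $w$ holds the local level $(r,2k-1)$ at some stage if and only if no shortest path from $u_{r,k}$ to $w$ meets $B_r$. This has three consequences. The second uses (G2), and the third uses (G1) and $\Delta>D$.
\begin{enumerate}
\item[(F1)] A local level $(r,j)$ is held only in $U_r$. So its holders and their neighbors belong to district $r$.
\item[(F2)] Neither $u_{r,k}$ nor any of her neighbors holds a local level $(r,j)$ with $j<2k-3$.
\item[(F3)] For $k\geq2$, agent $u_{r,k}$ holds the level $(r,2k-3)$ at some stage.
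\end{enumerate}

\medskip\noindent\emph{Step 4: the dialogue follows the schedule.} We prove by induction on $t$ that $f_w^t=\varphi_{\ell_w^t}$ for all $w$. This will finish the proof, because the announcement of $u_{1,1}$ then changes at the stage given in \eqref{eq:last}.

At stage $0$, all blocks have value $0$ except the block $Y_1$ of $u_{1,1}$, as required. Let $t\geq1$, and let $H$ be the set of levels held by $w$ and her neighbors before $t$. By the induction hypothesis, $P_w^t$ is obtained by refining $P_w^0$ by the functions $\varphi_\nu$ with $\nu\in H$. Including her own past announcements here makes no difference. Also, $\ell_w^t=\nxt_w(\mu)$, where $\mu=\max H$. If $\mu=0$, nothing has changed since stage $0$. So let $\mu=(r,j)$. For $s<r$, the set $X_s$ is a union of blocks of $P_w^t$, and these have the required value $s$. It remains to examine the blocks in $X':=X\setminus\bigcup_{s<r}X_s$.

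\smallskip\noindent\emph{Case 1: $w$ is not in district $r$.} By (F1), $\mu$ is not local. Hence $E_{r,j}\subseteq X_r$, and the blocks in $E_{r,j}$ have value $r$. Let $O:=X'\setminus E_{r,j}$. The functions of all non-local levels in $H$ vanish on $O$.

Suppose that $w$ is in no district, or in a district $s<r$. The states of odd rank in $O$ belong to $X_r\cup\dots\cup X_R$. They are not separated from $o$ by $P_w^0$, nor, in view of (F1), by any level in $H$. So each block in $O$ contains $o$ or has no state of odd rank, and its value is $0$. Thus $w$ announces $\varphi_\mu$, and she does not skip $\mu$.

Suppose that $w$ is in a district $s>r$. By (F1), $H$ has no local level, so the blocks in $O$ are the traces on $O$ of the initial blocks. Since $O\supseteq Y_s\cup\{o,o'\}$, these all have value $0$, with one exception: if $w=u_{s,1}$ and $x_{s-1,K}\notin O$, then $Y_s$ is a block, with value $s$. The exception occurs exactly when $w=u_{s,1}$ and $\mu=(s-1,N)$, that is, when $w$ skips $\mu$. She then announces $\varphi_{(s,1)}$, and otherwise $\varphi_\mu$.

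\smallskip\noindent\emph{Case 2: $w$ is in district $r$.} By (F1), the levels in $H$ below $(r,1)$ are not local, so their functions vanish on $X'$. On $X'$, the partition $P_w^t$ is therefore generated by $P_w^0$ and the sets $E_{r,l}$ with $(r,l)\in H$. Since $l\leq j$, none of these sets separates two states of $Y_r$ of rank at least $j$. Every block in $X'$ contains $o$, contains $o'$, or is a subset of $Y_r$. Write $\nxt_w(\mu)=(r,j')$. It suffices to check that:
\begin{enumerate}
\item[(i)] $E_{r,j'}$ is a union of blocks;
\item[(ii)] if a block is a subset of $Y_r$ and its least rank exceeds $j'$, that rank has the parity of $j'$.
\end{enumerate}
Indeed, a block containing $o$ or $o'$ has value $0$, and it misses $E_{r,j'}$ by (i). By (ii), a block inside $Y_r$ has value $r$ exactly when its lowest state is in $E_{r,j'}$, and by (i) this means that the whole block is. Note that (i) is automatic if $j'=j$. There are four possibilities.
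\begin{itemize}
\item $P_w^0=\{X\}$, or $w=u_{r,k}$ with $j\geq2k-1$. Then $j'=j$. The states in $Y_r$ of rank at least $j$ lie in a single block, so (ii) is vacuous.
\item $w\in B_r$. If $j=N$, there is nothing to check. Otherwise $j'$ is the least even number not below $j$. For odd $j$, we get $E_{r,j'}$ from $E_{r,j}$ by removing the states of rank above $j$. These form a union of initial blocks, which gives (i). A state in $Y_r$ of odd rank above $j'$ still shares a block with the state ranked just below it, which gives (ii).
\item $w=u_{r,k}$ with $j\leq2k-4$. Then $j'=j$. By (F2), all $l$ with $(r,l)\in H$ are even. So every state in $Y_r$ of rank above $j$ still shares a block with $o$ or $o'$, and (ii) is vacuous.
\item $w=u_{r,k}$ with $j\in\{2k-3,2k-2\}$. Then $(r,2k-3)\in H$: this is trivial for $j=2k-3$ and follows from (F3) for $j=2k-2$. This level separates $S_{r,k}$ from $o'$, so $S_{r,k}$ is a block. If $j=2k-3$, then $j'=j$ and the states in $Y_r$ of ranks $2k-3$ and $2k-2$ share a block. Only $S_{r,k}$ is relevant to (ii), and its least rank is odd. If $j=2k-2$, then $j'=2k-1$ and $E_{r,j'}=E_{r,j}\cup S_{r,k}$. So (i) holds and (ii) is vacuous.\qedhere
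\end{itemize}
\end{proof}

For a concrete instance, take $D=3$, $K=2$ and $R=7$. There are $17$ states and the dialogue lasts at least $49$ stages, whereas $D(m-1)=48$.

\subsection{Non-stationary protocols}

For a protocol $(G^\alpha)$, let $G^\infty$ be the graph of the links that belong to $G^\alpha$ for arbitrarily large $\alpha$. The other links may be available for a very long time, and one could hope that they help. Ladders show that they are of no use in the worst case.

\begin{theorem}\label{thm:protocol}
A protocol ensures consensus if and only if the graph $G^\infty$ does.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:upper}, every dialogue is eventually constant, and its final profile is left unchanged by communication along $G^\infty$. If $G^\infty$ ensures consensus and the STP holds, this profile is a consensus.

Conversely, suppose that $G^\infty$ does not ensure consensus. Then there are a state space $Y$, a message function $f'$ satisfying the STP, and a profile $(P_i')$ that is unchanged by communication along $G^\infty$ but is not a consensus. Rename the messages so that $f'$ never takes the values $0$ and $1$. Choose $\beta$ such that $G^\alpha\subseteq G^\infty$ for all $\alpha\geq\beta$. Take the product ladder $X$ of some even height $\theta\geq\beta+2$, with its message function $f$ and initial partitions $P_i^0$. Its only state of rank $\theta$ is $x^*=(\theta,\theta+1)$.

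For non-empty $S\subseteq X\times Y$, with projections $S_X$ and $S_Y$, put $F(S):=f'(S_Y)$ if $S_X=\{x^*\}$, and $F(S):=f(S_X)$ otherwise. Then $F$ satisfies the STP. For values of $f'$ this is inherited from $f'$. For the values $0$ and $1$ it holds because the least rank in a union is attained in one of the parts. Let agent $i$ start with the product partition $P_i^0\times P_i'$.

We claim that at every stage $\alpha$ her partition has the form $P_i^\alpha\times P_i'$. With such a partition she sends $f(P_i^\alpha(x))$ at $(x,y)$, unless $P_i^\alpha(x)=\{x^*\}$, in which case she sends $f'(P_i'(y))$. Consider first the ladder dialogue on $X$ under the given protocol. By Proposition \ref{prop:lower}a) and \eqref{eq:tail}, up to stage $\beta$ agent $i$'s block at $x^*$ includes $P_i^0(x^*)\cap T_\beta$, which has a state of rank $\beta$ or $\beta+1$. So nobody isolates $x^*$ by stage $\beta$. Up to that stage, the dialogue on $X\times Y$ is therefore the ladder dialogue on the first factor. From stage $\beta$ on, a link $(j,i)$ is used only if $f'_{P_j'}$ is $P_i'$-measurable, so again only the first factor is refined. The product form passes to limits, and the claim follows.

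At a state $(x^*,y)$, agent $u_0$ sends $1$ unless she has isolated $x^*$, because the other states in $Q_0(x^*)$ have lower, odd ranks. Agent $u_1$ sends $0$ unless she has isolated $x^*$, because all ranks in $Q_1(x^*)$ are even. In a consensus, the common message at $(x^*,y)$ would thus be neither $0$ nor $1$. Every agent $i$ would be sending $f'(P_i'(y))$ there, for every $y$. This contradicts the choice of $(P_i')$.
\end{proof}

\citet[Theorems 1 and 2]{sugiura} proves that a graph ensures consensus if and only if the following procedure ends with a single group: start with each agent in a group of her own, and repeatedly merge two groups that have at least one link in each direction between them. By Theorem \ref{thm:protocol}, the same test, applied to $G^\infty$, settles the question for every transfinite protocol.

\section{Discussion}\label{sec:discussion}

\subsection{Related literature}

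The study of dialogues grew out of \citet{aumann} and \citet{gp}. General message functions are due to \citet{cave} and \citet{bacharach}, and private communication to \citet{pk} and \citet{krasucki}. Our closest predecessors are \citet{crescenzi} and \citet{sugiura}. The infinite case of Theorem \ref{thm:main}a) is the cardinality bound of the former, included here for completeness. What Theorem \ref{thm:main} adds is the exact finite bound and the realization of every admissible length. The characterization of graphs belongs to the latter, and none of our proofs depends on it. Both papers work with a fixed graph.

\citet{mf} examines how the network affects the speed of rational learning. For Bayesian agents with $m$ signal profiles, \citet{mt} give a bound of $nm$ stages by counting refinements, an argument that they trace to Geanakoplos. With Gaussian signals, \citet{dvz} and \citet{mot} bound the duration by counting the dimensions of what individual agents have observed. Proposition \ref{prop:upper} counts the linear relations between the agents instead. The propagation step behind \eqref{eq:window} is adapted from \citet{mot}, who show that their process has converged once some agent's estimator stays fixed for $2D$ steps. We replace their variance comparison by the STP, and we treat cliques and the first and last intervals separately in order to obtain exact values.

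Interlocking partitions are a classical source of delay, as in \citet{gp}, and those of the short ladder have the same form as in \citet{rubinstein}. Transfinite dialogues between two agents on a countable state space go back to \citet{parikh}, and \citet{hs} construct knowledge spaces of arbitrarily high ordinal rank. The product ladder is in the spirit of these two constructions.

\subsection{The Sure Thing Principle}

Proposition \ref{prop:upper} uses only that an agent knows what she is announcing. It remains true if agents have different message functions, or change them over time. The STP enters Theorem \ref{thm:main}a) solely to turn the end of learning into agreement. By contrast, our proof of the upper bound in Theorem \ref{thm:network} uses it throughout.

\subsection{Bayesian agents}

The finite bound cannot be improved by assuming expected utility maximization. On the short ladder, give state $k$ a common prior probability proportional to $3^{-k}$. The least state of any event is then more likely than all its other states together. So $f(S)$ is the unique optimal guess of an agent who is rewarded for naming the parity of the state. Nor does it help to ask only for agreement at the true state: in Proposition \ref{prop:lower}, agents $u_0$ and $u_1$ disagree at the states of highest rank at every stage below the stated bound.

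\subsection{The size of the state space}

Every partition in a dialogue is coarser than $\bigvee_iP_i^0$. Hence $|X|$ can be replaced in all our upper bounds by the number of blocks of this join. In particular, the finite bounds apply to finite partitions of an infinite state space.

\subsection{What remains open}

We have not computed $L(G,m)$ for every graph. Neither bound in Theorem \ref{thm:network} is always exact: the lower one fails in Theorem \ref{thm:diameter}, and the upper one fails on a cycle with $2D\geq4$ agents, where $\sigma(G)=2D-1$. The least constant $c$ for which $L(G,m)\leq cD(m-1)$ on all connected symmetric graphs satisfies $3/2\leq c\leq2$, and we leave its value open.

\end{document}
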